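\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{\bf Exact minimax risk and sharp adaptation\\ in sparse additive regression on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sparse additive regression with Sobolev components on a regular lattice, for which Abramovich and Lahav found the minimax rate, and we determine the minimax risk together with its constant. Measure risk in units of $\sigma^2/N$. When the risk per active component is large, each component contributes the maximum of two quantities: its Pinsker risk, and the largest energy it can hide among the inactive components. A fast estimator attains this value without knowing the sparsity, the smoothness or the radii. In the remaining range the risk is given by a Bayes problem for a single component. A second estimator is sharply adaptive over the whole range, as soon as the total risk tends to infinity. This holds for equal grid sizes at any noise level, and for arbitrary grid sizes at a fixed noise level. The condition that the risk diverges cannot be dropped.
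\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a response is recorded at each of the $N=\prod_{j=1}^d n_j$ points $x=(i_1/n_1,\ldots,i_d/n_d)$, $0\le i_j<n_j$, of a regular lattice with $n_j\ge2$, and that
\begin{equation}\label{eq:model}
y(x)=a_0+\sum_{j\in J}f_j(x_j)+\epsilon(x).
\end{equation}
The errors are independent $\cN(0,\sigma^2)$ with $\sigma$ known. The set $J$ of active axes and its size $d_0\ge1$ are unknown. Each $f_j$ sums to zero over its grid, and its discrete Fourier coefficients satisfy $\sum_k|k|^{2s_j}|c_{kj}|^2\le R_j^2$ with unknown $s_j$ and $R_j$. An estimator of the regression function $f$ is judged by $AMSE=N^{-1}\sum_x\E(\hat f(x)-f(x))^2$.

Abramovich \& Lahav (2015) obtained for this model the minimax rate
\begin{equation}\label{eq:rate}
\max\Big\{\sum_{j\in J}\min\Big(N^{-\frac{2s_j}{2s_j+1}},\frac{n_j}{N}\Big),\ \frac{d_0\ln(d/d_0)}{N}\Big\},
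\end{equation}
and showed that a maximum a posteriori (MAP) estimator attains it adaptively, up to an unspecified constant factor. Rates for other designs and classes are due to Raskutti, Wainwright \& Yu (2012), Dalalyan, Ingster \& Tsybakov (2014), Yang \& Tokdar (2015), Yuan \& Zhou (2016) and Tan \& Zhang (2019), among others. A rate does not tell how the cost of estimating the components combines with the cost of finding them, since their sum and their maximum have the same order. Nor does it tell whether adaptation costs a constant factor.

We answer both questions. Put $\phi(v)=v-\ln(1+v)$. The simplest case has $n$ levels on every axis, $\sigma$ fixed, radii bounded below, $s_j\le\bar s$ and $d>2\bar s+1$. If $n+d/d_0\to\infty$, the minimax $AMSE$ is then asymptotic to
\begin{equation}\label{eq:simple}
\frac{\sigma^2}{N}\,d_0(n-1)\max\Big\{1,\ \phi^{-1}\Big(\frac{2\ln(d/d_0)}{n-1}\Big)\Big\}.
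\end{equation}
Thus there is a phase transition at
\[
n-1=\frac{2}{1-\ln2}\,\ln(d/d_0)\approx6.52\ln(d/d_0).
\]
On finer grids, not knowing $J$ costs nothing to first order. On coarser grids, the risk is that of missing the components altogether.

Formula (\ref{eq:simple}) is a special case of a nonasymptotic result (Theorem \ref{th:risk}) which allows unequal $n_j$, $s_j$, $R_j$ and any noise level up to the size of the radii. The value is attained by a blockwise Stein estimator combined with step-up selection of axes (Theorem \ref{th:upper}). These two theorems are sharp when the risk per active component is much larger than $\sigma^2/N$. That leaves out, for instance, factorial designs with few levels and a fixed proportion of active factors. Theorem \ref{th:all} closes this gap: it needs only the \emph{total} risk to be much larger than $\sigma^2/N$.

Section \ref{sec:est} constructs the fast estimator. Section \ref{sec:theory} states the results and relates them to earlier work. Section \ref{sec:ex} evaluates the constants, and Section \ref{sec:disc} lists what remains open. Proofs are in the Appendix.

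\section{Blockwise Stein estimator with step-up selection}\label{sec:est}

\subsection{Main idea}

Let $m_j=n_j-1$. Take the real trigonometric basis $\varphi_{j1},\ldots,\varphi_{jm_j}$ of the centred functions on the $j$th grid, with mean square one and with $\varphi_{jk}$ of frequency $\lceil k/2\rceil$. These functions are orthogonal on the lattice, also for different $j$. Hence the statistics $Y_{jk}=(\sigma\sqrt N)^{-1}\sum_xy(x)\varphi_{jk}(x_j)$ satisfy
\begin{equation}\label{eq:seq}
Y_j=\theta_j+Z_j\in\mathbb R^{m_j},\qquad j=1,\ldots,d,
\end{equation}
with independent standard normal vectors $Z_j$. Together with the overall mean $\bar y$ they are sufficient. For $j\in J$, the Sobolev condition says that $\theta_j$ lies in
\[
\Theta_j=\Big\{\theta:\sum_{k\le m_j}\theta_k^2/b_{jk}\le1\Big\},\qquad b_{jk}=\rho_j^2\lceil k/2\rceil^{-2s_j},\qquad \rho_j^2=NR_j^2/\sigma^2 .
\]
For $j\notin J$ put $\Theta_j=\{0\}$. Throughout we assume that $s_j\ge1/2$ and $\rho_j\ge1$.

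A selection cost can appear in a minimax risk only if the support is allowed to move. We let it move under the symmetries of the design. Group the axes into \emph{strata} $S_1,S_2,\ldots$ of equal grid size, listed by increasing size, and let $g(j)$ be the stratum of axis $j$. Put $d_g=|S_g|$ and $d_{0g}=|S_g\cap J|$, and call $S_g$ active if $d_{0g}>0$. The parameter class is
\begin{equation}\label{eq:class}
\cC=\bigcup_\tau\ \Theta_{\tau(1)}\times\cdots\times\Theta_{\tau(d)},
\end{equation}
where $\tau$ runs over the permutations that preserve each stratum. It is a product of classes $\cC_g$, one for each stratum. Larger classes, such as that of all functions with at most $d_0$ components in a given Sobolev ball, are unions of classes (\ref{eq:class}).

For a set $\cA$ of mean vectors observed in standard normal noise, write $\cR(\cA)=\inf_{T}\sup_{\theta\in\cA}\E\|T-\theta\|^2$, and let $\cR=\cR(\cC)$. We estimate $a_0$ by $\bar y$. By Parseval's identity, an estimator $\hat\theta$ then has $AMSE=(\sigma^2/N)(1+\E\|\hat\theta-\theta\|^2)$, and the minimax $AMSE$ equals $(\sigma^2/N)(1+\cR)$. From now on we work with (\ref{eq:seq}).

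Think of an active $\theta_j$ as having independent $\cN(0,v_k)$ entries, where $v$ belongs to $V_j=\{v\ge0:\sum_kv_k/b_{jk}\le1\}$. The Kullback--Leibler divergence of $Y_j$ from pure noise is then
\[
D(v)=\frac12\sum_k\phi(v_k).
\]
To stand out among the inactive axes, $D(v)$ has to exceed $L_j=\ln(d_{g(j)}/d_{0g(j)})$. If it does, we expect the component to be found and estimated with error $\sum_kv_k/(1+v_k)$. If it does not, we expect to lose its whole energy $\sum_kv_k$. This suggests the quantities
\begin{equation}\label{eq:PH}
P_j=\max_{v\in V_j}\sum_k\frac{v_k}{1+v_k},\qquad H_j(L)=\max\Big\{\sum_kv_k:\ v\in V_j,\ D(v)\le L\Big\},
\end{equation}
\begin{equation}\label{eq:Psi}
M_j=\max\{P_j,H_j(L_j)\},\qquad \Psi=\sum_{j\in J}M_j .
\end{equation}
Both problems in (\ref{eq:PH}) are convex programs, and $P_j$ is Pinsker's linear minimax risk over $\Theta_j$. We shall see that $\Psi$ is the right answer.

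\subsection{Derivation}

Cut $\{1,\ldots,m_j\}$ into the blocks $B_l=\{k\le m_j:(l-1)^2<k\le l^2\}$, of sizes $q_l$, and write $Y_{j,l}$ for the restriction of $Y_j$ to $B_l$. Give the entries of $\theta_j$ in $B_l$ a common prior variance. Its marginal maximum likelihood estimate is $\hat v_{jl}=(\|Y_{j,l}\|^2/q_l-1)_+$. The maximized log likelihood ratio against pure noise is $q_l\phi(\hat v_{jl})/2$, and the posterior mean is the Stein rule $(1-q_l/\|Y_{j,l}\|^2)_+Y_{j,l}$. We charge $p_l=2\ln(l+1)$ for the use of block $l$, and select the axes by their total evidence.

\medskip\noindent{\em Algorithm}
\begin{enumerate}
\item For each axis $j$ and block $l$ compute
\[
w_{jl}=\frac{q_l}2\phi(\hat v_{jl}),\qquad W_j=\sum_l(w_{jl}-p_l)_+,\qquad
\check\theta_{j,l}=\Big(1-\frac{q_l}{\|Y_{j,l}\|^2}-\frac{2\sqrt{p_l}}{\|Y_{j,l}\|}\Big)_+Y_{j,l}.
\]
\item In each stratum $S_g$, sort the statistics as $W_{(1)}\ge\cdots\ge W_{(d_g)}$ and put
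\[
t_i=\Big(3+\sqrt{\ln(g^2d_g/i)}\Big)^2,\qquad \hat h=\max\{i:W_{(i)}\ge t_i\},
\]
with $\hat h=0$ if there is no such $i$.
\item Set $\hat\theta_j=\check\theta_j$ for the $\hat h$ axes of $S_g$ with the largest $W_j$, and $\hat\theta_j=0$ for the others.
\end{enumerate}
No tuning is needed. Given the marginal means of the data, the cost is one fast Fourier transform for each axis and one sort.

\section{Theoretical properties}\label{sec:theory}

Below, $C$, $c$ and $\alpha$ are positive absolute constants. In particular, they do not depend on the smoothness or on the radii. Unequal grids enter the remainders through
\[
\Lambda_1=\sum_{j\in J}\ln(e\,g(j)),\qquad\Lambda_2=\sum_{g\ \mathrm{active}}\ln(eg).
\]
When all $n_j$ are equal, $\Lambda_1=d_0$ and $\Lambda_2=1$.

\subsection{Upper bound}

We begin with one axis, whose index we suppress. The first proposition shows that the loss is at most about $M$ whether the axis is kept or is dropped because of a small $W$.

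\begin{proposition}[a single axis]\label{pr:axis}
\begin{enumerate}
\item[(a)] We always have $\|\check\theta\|^2\le4W$. If $\theta=0$, then $\E W\le1$ and $\Pr(\sqrt W\ge1+\sqrt x)\le e^{-x}$ for $x\ge0$.
\item[(b)] Let $\theta\in\Theta$, $L\ge0$ and $M=\max\{P,H(L)\}$. There is a random variable $U\ge0$ with $\E U^2\le CM^{3/4}$ such that
\[
\|\check\theta-\theta\|\le\sqrt M+U,\qquad\|\theta\|\le\sqrt M+U+C(\sqrt W-\sqrt L)_+ .
\]
\end{enumerate}
\end{proposition}

\begin{theorem}[upper bound with constant one]\label{th:upper}
For every class (\ref{eq:class}), the estimator of Section \ref{sec:est} satisfies
\[
\sup_{\theta\in\cC}\E\|\hat\theta-\theta\|^2\le\Psi+C\big(\Lambda_1^{1/8}\Psi^{7/8}+\Lambda_1\big).
\]
\end{theorem}

\subsection{Asymptotic minimaxity}

The lower bound also reduces to a single component.

\begin{proposition}[one component among many axes]\label{pr:lower}
Let $L\ge0$, let $Q\ge e^L/2$ be an integer, and put $M=\max\{P,H(L)\}$. Let $\cA$ consist of the arrays $(\theta_1,\ldots,\theta_Q)$ with one row in $\Theta$ and all other rows zero. Then $\cR(\cA)\ge\max(M-CM^{7/8},\,cM)$.
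\end{proposition}

\begin{theorem}[minimax risk]\label{th:risk}
For every class (\ref{eq:class}),
\[
c\Psi\le\cR\le C\Psi\qquad\text{and}\qquad|\cR-\Psi|\le Cd_0^{1/8}\Psi^{7/8}.
\]
\end{theorem}

Hence $\cR\sim\Psi$ whenever $\Psi/d_0\to\infty$, with no relation imposed between $d$, $d_0$ and the $n_j$. Lemma \ref{le:PH} in the Appendix gives
\[
M_j\asymp\min(m_j,\rho_j^{2/(2s_j+1)})+\min(\rho_j^2,L_j).
\]
For equal grids and fixed $\sigma$ and $R_j$, this returns the rate (\ref{eq:rate}).

\subsection{The whole range}

When $\Psi/d_0$ stays bounded, the least favourable priors are no longer approximately Gaussian or undetectable, and a different description is needed. For a distribution $\pi$ on $\mathbb R^m$, let $\mmse(\pi)$ be the Bayes risk for estimating one vector drawn from $\pi$ and observed in standard normal noise. Define
\[
\cB=\sum_g d_g\,\sup\ \mmse\Big(\frac1{d_g}\sum_{j\in S_g}\pi_j\Big),
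\]
where the supremum is over all distributions $\pi_j$ on $\Theta_j$. For equal grids and a common ellipsoid $\Theta$, this is $d$ times the largest Bayes risk of a prior on $\Theta$ with mass at least $1-d_0/d$ at the origin.

\begin{theorem}[sharp adaptation over the whole range]\label{th:all}
There is an estimator $\tilde\theta$, depending only on the data (\ref{eq:seq}) and the grid sizes, such that for every class (\ref{eq:class})
\begin{align*}
\cR\le\cB&\le\cR+C\big(\Lambda_2^{\alpha}\cR^{1-\alpha}+\Lambda_2\big),\\
\sup_{\theta\in\cC}\E\|\tilde\theta-\theta\|^2&\le\cR+C\big(\Lambda_2^{\alpha}\cR^{1-\alpha}+\Lambda_2\big).
\end{align*}
\end{theorem}

For equal grids, $\tilde\theta$ is therefore asymptotically minimax with the exact constant along \emph{every} sequence of classes with $\cR\to\infty$. In the asymptotic setting of Abramovich \& Lahav (2015), the same is true for arbitrary grids.

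\begin{corollary}[fixed noise level]\label{co:lattice}
Fix $\sigma$, $R_0>0$ and $\bar s$. Let $N\to\infty$ with $R_j\ge R_0$ and $s_j\le\bar s$, all other parameters varying freely.
\begin{enumerate}
\item[(a)] If $\cR\to\infty$, then $\sup_\cC\E\|\tilde\theta-\theta\|^2\sim\cR\sim\cB$.
\item[(b)] If $\cR/d_0\to\infty$, then
\[
\sup_\cC\E\|\hat\theta-\theta\|^2\sim\cR\sim\sum_{j\in J}P_j\max\{1,\phi^{-1}(2L_j/m_j)\}.
\]
\end{enumerate}
\end{corollary}

The condition $\cR\to\infty$ cannot be dropped. For $d=1$ and $n_1=3$ the classes are the discs of radius $\rho\ge1$ in $\mathbb R^2$. Suppose that some estimators came within factors $1+o(1)$ of the minimax risk uniformly over all discs. Risk is weakly lower semicontinuous, so a weak limit of them would have risk at most $2$ everywhere and at most $1$ on the unit disc. This contradicts the admissibility of $Y$ in dimension two (Stein, 1956).

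\subsection{Comparison with existing results}

The MAP estimator of Abramovich \& Lahav (2015) also computes one statistic for each axis and then sorts, and our algorithm follows that outline. It replaces truncation by shrinkage, and it measures evidence by a marginal likelihood ratio. To our knowledge, the estimation bounds available for sparse additive models, from those cited in Section \ref{sec:intro} to recent work on growing dimension (Ferrere, Gamboa \& Loubes, 2026), determine the global risk only up to constant factors at best. They do cover random designs, which we do not.

Exact constants were known at the edges of our range. For one component they are due to Pinsker (1980), with adaptive blockwise versions by Efromovich \& Pinsker (1984) and Cavalier \& Tsybakov (2001). Horowitz, Klemel\"a \& Mammen (2006) treat additive models with fixed $d$. For scalar components, the risk $2d_0\ln(d/d_0)$ goes back to Donoho, Johnstone, Hoch \& Stern (1992). Abramovich, Benjamini, Donoho \& Johnstone (2006) attained it adaptively with the step-up rule of Benjamini \& Hochberg (1995), which we also use. Brzyski, Gossmann, Su \& Bogdan (2019) obtain the sharp constant for estimating the norms of groups of bounded size. Donoho, Johnstone \& Montanari (2013) study block-sparse minimax risk, and show that Stein shrinkage approaches the oracle risk as the block length grows at a fixed sparsity. Theorem \ref{th:risk} joins these regimes and locates the transition between them. Extremal problems related to $H$ arise in detection and variable selection for sparse additive functions (Gayraud \& Ingster, 2012; Butucea \& Stepanova, 2017; Kotekal \& Gao, 2023).

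Theorem \ref{th:all} belongs to the compound decision tradition of Robbins (1951); see Zhang (2005) and Jiang \& Zhang (2009) for sharp adaptation with scalar coordinates. Our proofs borrow several further ideas. Deducing estimation errors from mutual information through the identity of Guo, Shamai \& Verd\'u (2005) is familiar from all-or-nothing phenomena (Niles-Weed \& Zadik, 2020). Lemma \ref{le:stab} builds on the Wasserstein continuity of entropy (Polyanskiy \& Wu, 2016). Splitting a Gaussian observation in order to aggregate estimators follows Nemirovski (2000), and the penalized selection step follows Birg\'e \& Massart (2001).

\section{Examples}\label{sec:ex}

{\em The Pinsker term on a finite grid.} By Lagrange multipliers, $P=\sum_{k\le m}(1-\mu\lceil k/2\rceil^s)_+$, where $\mu$ solves $\sum_{k\le m}\lceil k/2\rceil^s(\mu^{-1}-\lceil k/2\rceil^s)_+=\rho^2$. Fix $s$, let $m,\rho\to\infty$, and put
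\[
z=\frac{(s+1)(2s+1)}{2s}\,\frac{\rho^2}{(m/2)^{2s+1}}.
\]
Replacing the sums by integrals gives
\[
\frac Pm\sim\frac{s}{s+1}\,z^{1/(2s+1)}\quad(z\le1),\qquad
\frac Pm\sim1-\frac{2s+1}{(s+1)(s+1+sz)}\quad(z\ge1).
\]
This is the exact form of the minimum in (\ref{eq:rate}).

\medskip\noindent{\em Equal grids.} In the setting of (\ref{eq:simple}) we have $\rho_j^2/m^{2s_j+1}\to\infty$, so $P_j\sim n-1$. Also $\cR/d_0\to\infty$, by Theorem \ref{th:risk} and Lemma \ref{le:PH}. Corollary \ref{co:lattice}(b) gives (\ref{eq:simple}), and the transition occurs where $2\ln(d/d_0)/(n-1)=\phi(1)$.

\medskip\noindent{\em Many axes.} The reduction to (\ref{eq:seq}) needs only that the levels of each axis, and of each pair of axes, are balanced. Theorems \ref{th:upper}--\ref{th:all} thus hold for orthogonal arrays of strength two, in which $d$ may be of the order of $N$. Then $L$ can be comparable to a nonparametric $P$. By Lemma \ref{le:PH}, $M$ switches from $P$ to $H(L)$ at a value of $L$ between $cP$ and $P/2$. If $L/P\to\infty$, then $M\sim\min(\rho^2,2L)$. This follows from Lemma \ref{le:PH}(ii) and the bound $\ln(1+v)\le\eta v+C_\eta v/(1+v)$, valid for each $\eta>0$.

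\section{Concluding remarks}\label{sec:disc}

We have found the first-order minimax risk of sparse additive regression on a lattice, and shown that it can be reached adaptively. Some questions remain. The estimator $\tilde\theta$ aggregates minimax rules for many auxiliary classes and is not meant for computation; the fast estimator $\hat\theta$ is proved to be sharp only when the risk per component diverges. We have not optimized the exponents in the remainders, and at moderate sample sizes the bounds say little about the constant. Unknown $\sigma$, non-Gaussian errors, radii below $\sigma/\sqrt N$ and non-orthogonal designs are not treated.

\section*{Appendix}

The constant $C$ may change from line to line, and $0<\delta\le1/2$ throughout. For a random vector $\theta$ with finite second moment and an independent standard normal $Z$, let $\mmse_\theta(t)=\E\|\theta-\E(\theta\mid\sqrt t\theta+Z)\|^2$. Let $I_\theta(t)$ be the mutual information between $\theta$ and $\sqrt t\theta+Z$. A set $\cA$ is star-shaped if $t\cA\subset\cA$ for $0\le t\le1$; all our classes are closed and star-shaped. We use four standard facts.

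\begin{enumerate}
\item[(F1)] $\cR(\cA)$ is the supremum of $\mmse_\theta(1)$ over finitely supported $\theta\in\cA$, and $\cR$ is additive over Cartesian products (Johnstone, 2019, Chapter 4).
\item[(F2)] $\mmse_\theta$ is nonincreasing, $\mmse_{a\theta}(t)=a^2\mmse_\theta(a^2t)$, and $2I_\theta(t)=\int_0^t\mmse_\theta(u)\,du$ (Guo, Shamai \& Verd\'u, 2005).
\item[(F3)] Given precisions $r_i>0$ with sum at most $1$, one can simulate from $Y\sim\cN(\theta,I)$ independent copies $X_i\sim\cN(\theta,I/r_i)$. If the $r_i$ sum to $1$, then $Y=\sum r_iX_i$ is sufficient for them. If $T(Y)$ has maximal risk $A$ on a star-shaped set, then $T(\sqrt{r_i}X_i)/\sqrt{r_i}$ has maximal risk at most $A/r_i$ there.
\item[(F4)] For $\soft(y,u)=\mathrm{sign}(y)(|y|-u)_+$ and scalar $Z$, we have $\E(\soft(\mu+Z,u)-\mu)^2\le\min(\mu^2+e^{-u^2/2},\,1+u^2)$ (Donoho \& Johnstone, 1994; Johnstone, 2019, Chapter 8).
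\end{enumerate}

\subsection*{Two lemmas}

\begin{lemma}\label{le:PH}
Let $s\ge1/2$, $\rho\ge1$, $\kappa=\rho^{2/(2s+1)}$ and $M=\max\{P,H(L)\}$.
\begin{enumerate}
\item[(i)] $P\ge1/2$ and $\frac13\min(m,\kappa)\le P\le\min(m,3\kappa)$. Also $b_k\le18P^2/k$ for $6P\le k\le m$.
\item[(ii)] $\min(\rho^2,2L)\le H(L)\le\min(\rho^2,P+4L)$.
\item[(iii)] $H(L)\le P$ for $L\le c_0P$, where $0<c_0\le\phi(1)/2$ is an absolute constant.
\item[(iv)] $\|v\|_1^{1/2}\le\sqrt M+C_0(\sqrt{D(v)}-\sqrt L)_+$ for all $v\in V$, with an absolute constant $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the lower bounds on $P$, take $v=(1,0,\ldots,0)$, or take $v_k=1/2$ for $k\le\min(m,2\lfloor\kappa\rfloor)$ and zero beyond. For the upper bound, note that $b_k\le\kappa$ when $k>2\lfloor\kappa\rfloor$. If $6P\le k\le m$, then $m>3P$, so $\kappa\le3P$ and $b_k\le\kappa(2\kappa/k)^{2s}\le2\kappa^2/k$.

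(ii) For the lower bound, put the mass $\min(\rho^2,2L)$ on $v_1$. For the upper bound, use $b_k\le\rho^2$ and $v-v/(1+v)=v^2/(1+v)\le2\phi(v)$.

(iii) The last inequality implies $v\le2\phi(v)+\sqrt{2\phi(v)}$. Let $K=\lceil36P\rceil$. If $v\in V$ and $D(v)\le L$, then $\sum_{k\le K}v_k\le4L+2\sqrt{KL}$, while $\sum_{k>K}v_k\le P/2$ by (i). The total is at most $P$ when $L/P$ is small.

(iv) Let $L'=\max(L,c_0P)$. By (ii) and (iii), $H(L')\le M\le CL'$. There is nothing to prove if $D(v)\le L'$. Otherwise convexity gives $D(vL'/D(v))\le L'$, so $\|v\|_1\le MD(v)/L'$. Hence $\|v\|_1^{1/2}\le\sqrt M+\sqrt{M/L'}\,(\sqrt{D(v)}-\sqrt{L'})$.
\end{proof}

The second lemma allows us to use priors that are only close to the parameter set. Its constants do not depend on the dimension.

\begin{lemma}\label{le:stab}
Let $\cA$ be closed and star-shaped, and let $\E\,\dist^2(\theta,\cA)\le r^2$. Then for $0<t\le1$,
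\[
t\,\mmse_\theta(t)\le(1-\delta)^{-2}\cR(\cA)+9r^2\delta^{-3}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the supremum of $\mmse_\theta(1)$ over all $\theta$ satisfying the hypothesis. It is finite, being at most the dimension. As $\sqrt t\theta$ also satisfies the hypothesis, $t\,\mmse_\theta(t)\le F$. So it suffices to bound $F$.

Let $\theta'$ be a measurably chosen nearest point to $\theta$ in $\cA$. Then $t\,\mmse_{\theta'}(t)\le\cR(\cA)$ and $t\,\mmse_{\theta'}(t)\le F$. Put $X=\sqrt t\theta+Z$ and $X'=\sqrt t\theta'+Z$, and let $e^{-G}$ be the density of $X'$. Differentiation gives
\[
\nabla G(X')=Z+\sqrt t\{\theta'-\E(\theta'\mid X')\},\qquad\nabla^2G\preceq I .
\]
The differential entropy of $X$ is at most $\E G(X)$, and that of $X'$ equals $\E G(X')$. Since $Z$ is independent of $\theta-\theta'$, Taylor's formula and the Cauchy--Schwarz inequality give
\[
I_\theta(t)-I_{\theta'}(t)\le\E G(X)-\E G(X')\le tr\sqrt{\mmse_{\theta'}(t)}+tr^2/2\le r\sqrt F+r^2/2 .
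\]
The same bound holds with $\theta$ and $\theta'$ exchanged. By (F2),
\[
\delta\,\mmse_\theta(1)\le2I_\theta(1)-2I_\theta(1-\delta)\le\frac{\delta\,\cR(\cA)}{1-\delta}+4r\sqrt F+2r^2 .
\]
Take the supremum over $\theta$, use $4r\sqrt F/\delta\le\delta F+4r^2\delta^{-3}$, and rearrange.
\end{proof}

\subsection*{Proof of Proposition \ref{pr:axis}}

Let $\psi_q(y)=\frac q2\phi((y^2/q-1)_+)$ for $y\ge0$, so that $w_l=\psi_{q_l}(\|Y_l\|)$, where $Y_l$ now denotes a block. We have $\psi_q'(y)=(y-q/y)_+$ and $0\le\psi_q''\le2$. Hence $(\psi_q')^2\le4\psi_q$, and $\sqrt{\psi_q}$ is $1$-Lipschitz. The Stein rule $T_l=\psi_{q_l}'(\|Y_l\|)Y_l/\|Y_l\|$ is a $2$-Lipschitz function of $Y_l$, and $\|T_l\|\le2\sqrt{w_l}$. The vector $\check\theta_l$ is obtained by soft thresholding the length of $T_l$ at $2\sqrt{p_l}$. So it is also $2$-Lipschitz, and
\[
\|\check\theta_l-T_l\|\le2\sqrt{p_l},\qquad\|\check\theta_l\|^2\le4(\sqrt{w_l}-\sqrt{p_l})_+^2\le4(w_l-p_l)_+ .
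\]

(a) Summing the last bound gives $\|\check\theta\|^2\le4W$. If $\theta=0$, the Chernoff bound for $\chi^2$ variables reads $\Pr(w_l>x)\le e^{-x}$. Since $\sum_le^{-p_l}\le1$, we get $\E W\le1$, and for $0\le t<1$
\[
\E e^{tW}\le\prod_l\Big(1+e^{-p_l}\frac t{1-t}\Big)\le e^{t/(1-t)} .
\]
Markov's inequality with $1/(1-t)=1+\sqrt x$ gives the tail bound.

(b) Let $\beta$ be the smaller of $\lceil3P^{2/3}\rceil$ and the number of blocks. Call the first $\beta$ blocks the head and the others the tail. In this proof, a nonnegative random variable is called \emph{small} if its second moment is at most $CM^{3/4}$. Thus $(\sum_{l\le\beta}p_l)^{1/2}$ is small.

{\em The tail.} By Lemma \ref{le:PH}(i), $\|\theta\|^2_{\rm tail}\le2P^{2/3}$. By the Lipschitz property, $\|\check\theta-\theta\|_{\rm tail}\le3\|\theta\|_{\rm tail}+\|\check\theta(Z)\|$, where $\check\theta(Z)$ is the estimator applied to pure noise. By (a), both $\|\theta\|_{\rm tail}$ and $\|\check\theta-\theta\|_{\rm tail}$ are small.

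{\em A variance profile for the head.} Let $A_l=\|\theta_l\|^2$ and $A=\sum_{l\le\beta}A_l$, and put
\[
\bar P=\sum_{l\le\beta}\frac{q_lA_l}{q_l+A_l},\qquad\bar D=\sum_{l\le\beta}\psi_{q_l}\big(\sqrt{q_l+A_l}\big)=\frac12\sum_{l\le\beta}\{A_l-q_l\ln(1+A_l/q_l)\}.
\]
Define $v$ by spreading $A_{l+1}$ evenly over $B_l$ for each $l<\beta$, and then adding $A_1$ to $v_1$. Since $b_k$ is nonincreasing, $v\in V$, and $\|v\|_1=A$. We have $q_1=1$ and $q_{l+1}\le q_l+2$. For $q\ge1$ and $a\ge0$, the derivatives in $q$ of $qa/(q+a)$ and $q\ln(1+a/q)$ lie in $[0,1]$ and $[0,\ln(1+a)]$ respectively. Comparing block $l+1$ of $\theta$ with block $l$ of $v$, we obtain
\begin{equation}\label{eq:shift}
\bar P\le P+2\beta,\qquad D(v)\le\bar D+\beta\ln(1+A).
\end{equation}

{\em The loss on the head.} Let $\xi_l=\|Y_l\|-\sqrt{q_l+A_l}$ for $l\le\beta$. Then $\E\xi_l^2\le\mathrm{Var}(\|Y_l\|^2)/(q_l+A_l)\le4$, so $\|\xi\|$ is small. Put $\mu_l=A_l/(q_l+A_l)$. The function $\psi_{q_l}'(y)-\mu_ly$ is $2$-Lipschitz and vanishes at $\sqrt{q_l+A_l}$. Hence $\|T_l-\mu_lY_l\|\le2|\xi_l|$. The variable $\Gamma=(\sum_{l\le\beta}\|\mu_lY_l-\theta_l\|^2)^{1/2}$ is a $1$-Lipschitz function of $Z$, and $\E\Gamma^2=\bar P$. By the Gaussian Poincar\'e inequality, $\E(\Gamma-\sqrt{\bar P})_+^2\le1$. Now
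\[
\|\check\theta-\theta\|_{\rm head}\le\Gamma+2\|\xi\|+2\Big(\sum_{l\le\beta}p_l\Big)^{1/2},
\]
and (\ref{eq:shift}) gives the first inequality of (b).

{\em The energy of the head.} Put $u=(\sqrt{\bar D}-\sqrt L)_+$ and $z=\sqrt A-\sqrt M$. Lemma \ref{le:PH}(iv) and (\ref{eq:shift}) give $z\le C_0u+C_0\sqrt{\beta\ln(1+A)}$. With $A_*=4C_0^2\beta M$, the bound $\ln(1+A)\le\ln(1+A_*)+A/A_*$ yields
\[
z\le C_0u+C_0\sqrt{\beta\ln(1+A_*)}+\frac12+\frac z{2\sqrt M}.
\]
Since $M\ge1/2$, it follows that $z\le C(u+M^{3/8})$. Finally, the Lipschitz property of $\sqrt{\psi_q}$ gives
\[
\sqrt{\bar D}\le\Big(\sum_{l\le\beta}w_l\Big)^{1/2}+\|\xi\|\le\sqrt W+\Big(\sum_{l\le\beta}p_l\Big)^{1/2}+\|\xi\| .
\]
This proves the second inequality of (b). \qed

\subsection*{Proof of Theorem \ref{th:upper}}

Relabel the axes so that $\theta_j\in\Theta_j$ for all $j$, and consider one stratum $S_g$.

{\em Active axes.} The $i$th largest statistic among the dropped active axes is at most $W_{(\hat h+i)}<t_{\hat h+i}\le t_i$. Therefore
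\[
\sum_{j\in J\cap S_g\ \rm dropped}(\sqrt{W_j}-\sqrt{L_j})_+^2\le\sum_{i\le d_{0g}}\Big(3+\sqrt{\ln(g^2d_{0g}/i)}\Big)^2\le Cd_{0g}\ln(eg).
\]
Apply the first inequality of Proposition \ref{pr:axis}(b) to the kept axes and the second to the dropped ones. Minkowski's inequality, together with $\sum_JM_j^{3/4}\le d_0^{1/4}\Psi^{3/4}$, gives
\begin{equation}\label{eq:active}
\Big(\E\sum_{j\in J}\|\hat\theta_j-\theta_j\|^2\Big)^{1/2}\le\sqrt\Psi+C\big(d_0^{1/4}\Psi^{3/4}+\Lambda_1\big)^{1/2}.
\end{equation}

{\em Inactive axes.} Let $j\in S_g\setminus J$ and $x_i=\ln(g^2d_g/i)$. By Proposition \ref{pr:axis}(a), $\sqrt{W_j}$ is stochastically smaller than $1+\sqrt X$, where $X$ is standard exponential. With $y=(2+\sqrt{x_i})^2$, this gives
\[
\Pr(W_j\ge t_i)\le e^{-y}\le\frac{e^{-4}i}{d_g},\qquad\E\,W_j1\{W_j\ge t_i\}\le(4+2y)e^{-y}\le\frac{Ci}{g^2d_g}.
\]
Let $\hat h_j$ be the value of $\hat h$ when $W_j$ is replaced by $+\infty$. It is independent of $W_j$, and $\hat h_j\ge\max(\hat h,1)$. If $j$ is kept, then $W_j\ge t_{\hat h}\ge t_{\hat h_j}$. Hence
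\[
\E\|\hat\theta_j\|^2\le4\,\E\,W_j1\{W_j\ge t_{\hat h_j}\}\le\frac{C\,\E\hat h_j}{g^2d_g}.
\]
If $\hat h_j=i\ge2(d_{0g}+1)$, then at least $i/2$ of the other inactive axes have statistics at least $t_i$. Their number is a sum of independent indicators with mean at most $e^{-4}i$, so this event has probability at most $(2e^{-3})^{i/2}$. Thus $\E\hat h_j\le C(d_{0g}+1)$. The inactive axes contribute at most $C\sum_g(d_{0g}+1)/g^2\le Cd_0$ in all. Square (\ref{eq:active}) and use $d_0\le\min(\Lambda_1,2\Psi)$ to finish. \qed

\subsection*{Proof of Proposition \ref{pr:lower}}

The set $\cA$ contains a unit vector and its negative, so $\cR(\cA)\ge c$. It is therefore enough to prove $\cR(\cA)\ge M-CM^{7/8}$ for large $M$. Put $\delta=M^{-1/8}$.

Let $v\in V$, and let $G$ be a set of indices on which $v_k/b_k\le\omega$. Let $\vartheta$ have independent entries, with $\vartheta_k\sim\cN(0,v_k)$ for $k\in G$ and $\vartheta_k=\sqrt{v_k}$ otherwise. The variable $\Xi=\sum_k\vartheta_k^2/b_k$ has mean at most $1$ and fourth central moment at most $C\omega^2$. Also $\E\|\vartheta\|^4\le3\|v\|_1^2$, and $\dist(\vartheta,\Theta)\le\|\vartheta\|(\Xi-1)_+$. Hence
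\begin{equation}\label{eq:dist}
\E\,\dist^2(\vartheta,\Theta)\le C\omega\|v\|_1 .
\end{equation}

{\em Case 1: $M=P$.} Let $v^0$ attain $P$, and take $\omega=\delta^5$. Set $v_k=\min(v_k^0,1/\delta)$ if $v^0_k/b_k\le\omega$, and $v_k=0$ for the other indices, of which there are at most $\delta^{-5}\le\delta P$. Let $G$ contain all indices, and let $\theta$ have $\vartheta$ as its first row and zero elsewhere. Then
\[
\mmse_\theta(1)=\sum_k\frac{v_k}{1+v_k}\ge(1-\delta)^2P,\qquad\|v\|_1\le(1+1/\delta)P .
\]
Lemma \ref{le:stab}, with $r^2=C\delta^4P$ from (\ref{eq:dist}), gives $\cR(\cA)\ge(1-C\delta)P$.

{\em Case 2: $M=H(L)$.} Let $v$ attain $H(L)$. Take $\omega=\delta^4$ and $G=\{k:v_k\le M^{1/3},\ v_k/b_k\le\omega\}$, so that $|G^c|\le2M^{2/3}$. Let $\theta$ have $\vartheta$ in a uniformly chosen row and zero elsewhere. Denote by $\ell$ the likelihood ratio of $\vartheta+Z_1$ to $Z_1$. For independent standard normal $\zeta_k$, the variable $\ln\ell(\vartheta+Z_1)$ has the law of
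\[
\frac12\sum_{k\in G}\{v_k\zeta_k^2-\ln(1+v_k)\}+\sum_{k\notin G}\Big(\frac{v_k}2+\sqrt{v_k}\,\zeta_k\Big).
\]
Its mean is at most $L+M^{2/3}\ln(1+M)$, and its variance is at most $M^{4/3}$.

Let $\mathrm{KL}$ be the divergence of the law of $\theta+Z$ from that of $Z$. The likelihood ratio of these laws is $Q^{-1}\sum_i\ell(Y_i)$. Apply Jensen's inequality to the rows without signal, and use $\ln Q\ge L-\ln2$:
\[
\mathrm{KL}\le\E\ln\{1+\ell(\vartheta+Z_1)/Q\}\le\ln2+\E\{\ln\ell(\vartheta+Z_1)-\ln Q\}_+\le CM^{3/4}=C\delta^2M .
\]
Since $\E\|\theta\|^2=M$, we have $2I_\theta(1)=M-2\,\mathrm{KL}$. On the other hand, (F2) gives $2I_\theta(1)\le(1-\delta)M+\delta\,\mmse_\theta(1-\delta)$. Hence $\mmse_\theta(1-\delta)\ge(1-C\delta)M$. Lemma \ref{le:stab}, with $t=1-\delta$ and $r^2=C\delta^4M$, gives $\cR(\cA)\ge(1-C\delta)M$. \qed

\subsection*{Proof of Theorem \ref{th:risk}}

In each active stratum, form $d_{0g}$ disjoint pools of $\lfloor d_g/d_{0g}\rfloor$ axes, one for each $j\in J\cap S_g$. The class $\cC$ contains the product of the corresponding sets $\cA$ of Proposition \ref{pr:lower}. The lower bounds follow from (F1) and H\"older's inequality. For the upper bounds, apply Theorem \ref{th:upper} to each active stratum on its own, as if it were the only one, and estimate the other strata by zero. Then sum, using H\"older's inequality and $d_{0}\le2\Psi$. \qed

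\subsection*{Proof of Theorem \ref{th:all}}

In Steps 1--4 we consider one active stratum and drop its index. Thus there are $d$ axes of dimension $m$, of which $d_0$ are active, $L=\ln(d/d_0)$, and $\cC$, $\cR$ and $\cB$ refer to this stratum.

\medskip\noindent{\em Step 1: rounding the ellipsoids.} Put $\lambda=1+L$, and for $j\in J$ let $x_j=\lceil P_j+\min(\rho_j^2,\lambda)\rceil\ge2$. Lemma \ref{le:PH} gives $x_j\le6M_j$. So by Theorem \ref{th:risk},
\begin{equation}\label{eq:sumx}
d_0\le\sum_{j\in J}x_j\le C\cR .
\end{equation}
Let $\bar b_j=(x_j/\delta)^\gamma$, where the absolute constant $\gamma\ge1$ is chosen in Step 2. Set $b^*_{jk}=\infty$ if $b_{jk}>\bar b_j$. Otherwise let $b_{jk}^*$ be the smallest number $\delta^4(1+\delta)^i$, $i=0,1,\ldots$, that is at least $b_{jk}$. These values define sets $\Theta_j^*\supset\Theta_j$, and through (\ref{eq:class}) a class $\cC^*\supset\cC$. Call $(x_j,b_j^*)$ the \emph{type} of $j$, and $x_j$ the \emph{size} of that type.

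We claim that, over all values of $s$, $\rho$ and $d_0$,
\begin{equation}\label{eq:count}
\text{there are at most $(x/\delta)^C$ types of size $x$.}
\end{equation}
Indeed, Lemma \ref{le:PH}(i) gives $b_k\le\delta^4$ for $k>K=18x^2\delta^{-4}$. So $b^*$ is determined by comparing $2\ln\rho-2s\ln\lceil k/2\rceil$, for $k\le K$, with at most $C\delta^{-1}\ln(x/\delta)$ fixed numbers. These comparisons define at most $(x/\delta)^C$ lines in the $(s,\ln\rho)$ plane. An arrangement of $n$ lines has at most $Cn^2$ cells, edges and vertices, which proves (\ref{eq:count}).

\medskip\noindent{\em Step 2: rounding costs little.} We show that
\begin{equation}\label{eq:cover}
\cR(\cC^*)\le(1+C\delta)\cR .
\end{equation}
The difficulty is that $\cC^*$ may be unbounded, and we remove it by subtracting a pilot estimate. Let $\theta\in\cC^*$ be random with finite support. By (F3), split $Y$ into $Y'$ and $Y''=\theta+\zeta$, of precisions $1-\delta$ and $\delta$. Define
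\[
u_k^2=\frac2\delta\{\lambda+2\ln k+5\ln(1/\delta)\},\qquad\eta_{jk}=\theta_{jk}-\soft(\theta_{jk}+\zeta_{jk},u_k).
\]
The pilot $\theta-\eta$ is a function of $Y''$. Subtracting it from $Y'$ gives an observation of $\eta$ in independent noise of precision $1-\delta$. Hence $\mmse_\theta(1)\le\mmse_\eta(1-\delta)$.

Define $\eta^0$ in the same way as $\eta$, but with $\zeta_{jk}$ clipped to $[-u_k,u_k]$. Then $|\eta^0_{jk}|\le\min(|\theta_{jk}|,2u_k)$, and by (F4)
\[
\E\|\eta-\eta^0\|^2\le\sum_{j,k}\E(|\zeta_{jk}|-u_k)_+^2\le\frac d\delta\sum_ke^{-\delta u_k^2/2}\le\delta^4d_0 .
\]
Consider a row of $\theta$ that lies in $\Theta_j^*$. Suppress $j$, and divide the coordinates of the corresponding row of $\eta^0$ into three groups.
\begin{itemize}
\item Those with $b_k\le\delta^4$ have total squared norm at most $\delta^4$.
\item Those with $\delta^4<b_k\le\bar b$ contribute at most $1+\delta$ to $\sum_k(\eta^0_k)^2/b_k$.
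\item Those with $b_k>\bar b$ have $k\le K$. They exist only if $\rho^2>x$, and then $\lambda\le x$. Their contribution to the same sum is at most $4Ku_K^2/\bar b\le Cx^3\delta^{-6}/\bar b$. This is at most $\delta$ once $\gamma$ is large enough.
\end{itemize}
Thus $\eta'=\eta/\sqrt{1+2\delta}$ satisfies $\E\,\dist^2(\eta',\cC)\le4\delta^4d_0$. By (F2), Lemma \ref{le:stab} and (\ref{eq:sumx}),
\[
\mmse_\theta(1)\le\mmse_\eta(1-\delta)\le(1+2\delta)\,\mmse_{\eta'}(1-\delta)\le(1+C\delta)\cR .
\]
Now (\ref{eq:cover}) follows from (F1).

\medskip\noindent{\em Step 3: comparison with $\cB$.} Under any finitely supported prior on $\cC$, the average of the laws of the rows has the form $\bar\pi=d^{-1}\sum_j\pi_j$, with $\pi_j$ on $\Theta_j$. Applying the Bayes rule for $\bar\pi$ to every row gives Bayes risk $d\,\mmse(\bar\pi)$. So $\cR\le\cB$ by (F1).

Conversely, fix $\pi_1,\ldots,\pi_d$. Label each active axis by its type, and give the inactive axes the label $0$. Let $c_i$ be the number of axes with label $i$, and let $\pi^{(i)}$ be the average of their priors. Permute the labels uniformly at random. Given the labels, draw the rows of $\theta$ independently from the corresponding $\pi^{(i)}$. Then $\theta\in\cC^*$, and each row has the law $\bar\pi$. In particular, $\mmse_\theta(t)\le d\,\mmse_{\theta_1}(t)$ for all $t$.

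The difference $\Delta=d\,I_{\theta_1}(1)-I_\theta(1)$ is the divergence of the law of $Y$ from the product of the laws of its rows. That product results from drawing the labels independently with probabilities $c_i/d$. Conditioning these independent labels on having the counts $c_i$ gives the permuted labels. By data processing, $\Delta$ is at most minus the logarithm of the probability of these counts. This probability equals $F(d)/\prod_iF(c_i)$, where $F(n)=n!e^n/n^n$ is increasing, $F(0)=1$, and $F(n)\le e\sqrt n$ for $n\ge1$. Therefore
\[
\Delta\le\sum_{i\ne0}\ln(e\sqrt{c_i})\le\sum_{i\ne0}\sqrt{c_i}\le\delta^2\sum_{j\in J}x_j+\delta^{-C}.
\]
For the last inequality, a type of size $x\ge\delta^{-2}$ has $\sqrt{c_i}\le\delta^2xc_i$. By (\ref{eq:count}) there are at most $\delta^{-C}$ other types, and each has $\sqrt{c_i}\le\delta^2c_i+\delta^{-2}$.

By (F2), the nonnegative function $d\,\mmse_{\theta_1}-\mmse_\theta$ has integral at most $2\Delta$ over $[1-\delta,1]$. Hence
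\[
d\,\mmse(\bar\pi)\le\mmse_\theta(1-\delta)+\frac{2\Delta}\delta\le\frac{\cR(\cC^*)}{1-\delta}+\frac{2\Delta}\delta .
\]
With (\ref{eq:sumx}) and (\ref{eq:cover}), this gives
\begin{equation}\label{eq:B}
\cB\le(1+C\delta)\cR+\delta^{-C}.
\end{equation}

\medskip\noindent{\em Step 4: an estimator for fixed $\delta$.} A \emph{profile} $\nu$ is a multiset of at most $d$ types. It determines a class $\cC_\nu^*$. Let $|\nu|$ be the sum of the sizes of its members. By (\ref{eq:count}),
\[
\ln\sum_\nu e^{-\delta^3|\nu|}\le\sum_{x\ge2}\frac{(x/\delta)^C}{e^{\delta^3x}-1}\le\delta^{-C}.
\]
So the weights $\Delta_\nu=\delta^3|\nu|+\delta^{-C}$ satisfy $\sum_\nu e^{-\Delta_\nu}\le1$.

Split $Y$ into $Y'$ and $Y''=\theta+\zeta$ as before. By (F3) there are estimators $T_\nu=T_\nu(Y')$ with risk at most $\cR(\cC_\nu^*)/(1-\delta)+1$ on $\cC_\nu^*$. Let $\hat\nu$ minimize $\|Y''-T_\nu\|^2+4\delta^{-2}\Delta_\nu$. A minimizer exists, since only finitely many $\Delta_\nu$ lie below any given level.

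Condition on $Y'$, let $\nu$ be the profile of $\cC$, and write $\ell_\mu=\|T_\mu-\theta\|$. By a union bound, with probability at least $1-e^{-y}$, all profiles $\mu$ satisfy
\[
2\langle\zeta,T_\mu-T_\nu\rangle\le2\|T_\mu-T_\nu\|\sqrt{2(\Delta_\mu+y)/\delta}\le\delta(\ell_\mu^2+\ell_\nu^2)+4\delta^{-2}(\Delta_\mu+y).
\]
On this event, the definition of $\hat\nu$ gives $(1-\delta)\ell_{\hat\nu}^2\le(1+\delta)\ell_\nu^2+4\delta^{-2}(\Delta_\nu+y)$. Integrate over $y$ and $Y'$, and use (\ref{eq:sumx}) and (\ref{eq:cover}). The estimator $T^\delta=T_{\hat\nu}$, which does not depend on $\cC$, satisfies
\begin{equation}\label{eq:Tdelta}
\sup_{\theta\in\cC}\E\|T^\delta-\theta\|^2\le(1+C\delta)\cR+\delta^{-C}.
\end{equation}

\medskip\noindent{\em Step 5: removing $\delta$ and combining the strata.} Consider any stratum $S_g$, active or not, and put $\cR_g=\cR(\cC_g)$. Choose $l_*\ge1$ such that $2^{l_*}$ is at least the number of coordinates in the stratum; then $2^{l_*}\ge\cR_g$. Split its data into $X_0,\ldots,X_{l_*}$, where $X_l$ has precision $2^{-l-1}$. The pooled data $X_0,\ldots,X_{l-1}$ have precision $1-2^{-l}$. Apply $T^\delta$ to them with $\delta=2^{-l}$, rescaled as in (F3), and call the result $T_l$. If the stratum is active, $T_l$ has risk at most $(1+C2^{-l})\cR_g+2^{Cl}$ on $\cC_g$.

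Start from $\tilde\theta^{(0)}=0$. For $l\ge1$, let $e_l$ be a unit vector along $T_l-\tilde\theta^{(l-1)}$, chosen in a fixed way if this difference vanishes, and put
\[
\tilde\theta^{(l)}=\tilde\theta^{(l-1)}+\soft\Big(\langle X_l-\tilde\theta^{(l-1)},e_l\rangle,\ \sqrt{2^{l+3}\ln(2^lg)}\Big)e_l .
\]
Given $X_0,\ldots,X_{l-1}$, this is a scalar thresholding problem on a line through $\tilde\theta^{(l-1)}$ and $T_l$, with noise variance $2^{l+1}$. By (F4) and Pythagoras' theorem,
\[
\E\|\tilde\theta^{(l)}-\theta\|^2\le\min\Big\{\E\|\tilde\theta^{(l-1)}-\theta\|^2+\frac{2^{1-l}}{g^2},\ \ \E\|T_l-\theta\|^2+2^{l+1}\big(1+4\ln(2^lg)\big)\Big\}.
\]
On $S_g$, let $\tilde\theta$ be the conditional expectation of $\tilde\theta^{(l_*)}$ given $Y$. By Jensen's inequality, this does not increase the risk.

On an inactive stratum, the first bound in the minimum shows that the risk is at most $2/g^2$. On an active stratum, use the second bound at step $l$ and the first at all later steps. For an absolute constant $C_1$, the risk is at most
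\[
\min_{1\le l\le l_*}\big\{(1+C_12^{-l})\cR_g+2^{C_1l}\ln(eg)\big\}\le\cR_g+C\big\{(\ln eg)^\alpha\cR_g^{1-\alpha}+\ln(eg)\big\},
\]
where $\alpha=1/(C_1+1)$. Taking $C_1$ large enough, the same bound holds for the term of $\cB$ that belongs to $S_g$, by (\ref{eq:B}). Sum over $g$, using $\cR=\sum_g\cR_g$, H\"older's inequality and $\sum_g2/g^2\le C\Lambda_2$. \qed

\subsection*{Proof of Corollary \ref{co:lattice}}

Here the constants may depend on $\sigma$, $R_0$ and $\bar s$. We have $g(j)\le m_j$ and $g(j)\le d\le\log_2N$, while $\kappa_j\ge cN^{1/(2\bar s+1)}$. So Lemma \ref{le:PH}(i) gives $g(j)\le CP_j$ for $j\in J$, and hence $\sum_Jg(j)\le C\cR$.

(a) There are at most $C\sqrt\cR$ active strata, and each has index at most $C\cR$. Thus $\Lambda_2\le C\sqrt\cR\ln(C\cR)=o(\cR)$, and Theorem \ref{th:all} applies.

(b) By concavity, $\Lambda_1\le d_0\ln(C\cR/d_0)=o(\cR)$. By Theorems \ref{th:upper} and \ref{th:risk}, the maximal risk of $\hat\theta$, $\cR$ and $\Psi$ are asymptotically equivalent. It remains to evaluate $M_j$.

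If $L_j\le c_0P_j$, then $M_j=P_j$ by Lemma \ref{le:PH}(iii), and $2L_j/m_j\le\phi(1)$. So $M_j$ equals the $j$th term of the stated sum. Otherwise $P_j\le C\ln d\le C\ln\ln N$, which forces $m_j\le3P_j$ for large $N$. Then $V_j$ contains every vector with entries in $[0,\sqrt N]$. Consequently $P_j\sim m_j$ uniformly in $j$, and Jensen's inequality gives $H_j(L_j)=m_j\phi^{-1}(2L_j/m_j)$. \qed

\end{document}
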